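\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\np}{\nabla^\perp}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Navier, Stokes, Floquet]{Incomplete Floquet solutions for the linearised Navier--Stokes equations with no-slip walls}
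\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes equations linearised about a smooth time-periodic flow in a bounded domain with no-slip walls. Yudovich asked whether the Floquet solutions of this problem are always complete. Using beams along billiard trajectories we construct flows for which the adjoint problem has a solution that decays faster than any exponential, so that the answer is negative. We prove that in every planar annulus, for every viscosity and period, the flows whose Floquet solutions span a closed subspace of infinite codimension are $C^\infty$-dense. The same holds among axisymmetric flows without swirl in a three-dimensional toroidal shell.
\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes equations govern the velocity $u$ and the pressure $p$ of a viscous incompressible fluid. With viscosity $\nu$ and body force $F$ they are
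\begin{equation}\label{eq:NS}
u_t+u\cdot\nabla u+\nabla p=\nu\Delta u+F,\qquad \dv u=0 .
\end{equation}
Let $\Omega$ be a smooth bounded domain in $\R^2$ or $\R^3$. By a \emph{periodic flow} we mean a real divergence-free field $u\in C^\infty(\overline\Omega\times\R)$ that has period $T$ in time and is tangent to $\partial\Omega$. Walls at rest, where $u=0$ on $\partial\Omega$, are included. Every periodic flow solves \eqref{eq:NS} with a smooth periodic force. Its infinitesimal disturbances obey
\begin{equation}\label{eq:lin}
v_t+u\cdot\nabla v+v\cdot\nabla u+\nabla p=\nu\Delta v,\qquad \dv v=0,\qquad v|_{\partial\Omega}=0 .
\end{equation}

The monodromy operator $U\colon v(0)\mapsto v(T)$ is compact on the space $H$ of square integrable divergence-free fields tangent to the boundary. A generalised eigenvector of $U$ with non-zero eigenvalue is the initial value of a \emph{Floquet solution}, that is, an exponential times a polynomial in $t$ with periodic coefficients. The Floquet solutions are \emph{complete} if these vectors span a dense subspace of the complexification of $H$. This is the property that justifies describing a general disturbance by normal modes. For steady flows it follows from Keldysh's theorem, see \cite{Yud89}. Whether it holds for periodic flows is one of Yudovich's eleven problems of mathematical hydrodynamics \cite{Yud03}; see also the survey \cite{Kuc16}.

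Theorems of Miloslavskii and Kuchment give completeness for parabolic equations whose principal part has large spectral gaps, see \cite[Ch.~5]{Kuc93}. A theorem of Guda \cite{Gud09} gives it for a body oscillating in a viscous fluid, where the time dependence sits in a scalar stiffness. In the other direction there are abstract parabolic equations without any Floquet solution \cite[Ch.~5]{Kuc93}, \cite{EKZ13}. Kostianko and Zelik \cite{KZ18} found such an example among reaction-diffusion-advection systems on the circle, whose matrix coefficients can be designed freely. If periodicity in time is dropped, scalar equations without walls can have solutions that decay faster than exponentially \cite{Mes92,KLP25,Row25,KX26}. Closest to fluid dynamics are Rowan's passive scalars on tori \cite{Row25}, with velocity fields that are bounded in dimension two, Lipschitz in dimension three, and smooth in space in dimension four.

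Here we answer Yudovich's question in the negative. In a planar annulus \emph{every} periodic flow, at every viscosity, is a $C^\infty$ limit of periodic flows with the same boundary values whose Floquet solutions span a closed subspace of infinite codimension (Theorem~\ref{thm:main}). This applies to the fluid at rest and to modulated circular Couette flow. There are also such flows in a smooth bounded domain of $\R^3$ (Theorem~\ref{thm:3d}).

The task is to find a solution of the adjoint problem whose wave number tends to infinity. It is delicate for two reasons. Any leak into a lower mode eventually dominates, so infinitely many errors have to be cancelled exactly. And since the flow is periodic, a correction designed for one period also acts in all the others.

We first build an approximate solution from beams that follow nearly closed billiard trajectories. In each circuit a beam is multiplied by a factor determined by the circulation of $u$, and a slow precession makes it decay at both ends. We then show that any error can be traded for a source in a thin layer at the outer wall. This source is produced by a tiny oscillating change of the flow which scatters the beams. Their wave numbers are chosen so that all other scattered waves, in all periods, are non-resonant. A fixed point argument makes the solution exact.

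Several ingredients are adapted from elsewhere. The beams are pseudomodes in the sense of \cite{Dav99,DSZ04}, and the role of averages over families of closed orbits for non-self-adjoint operators is known from \cite{HS08}. The source at the wall comes from the multiplier and duality method of boundary control \cite{Lio88}. Moving a solution between two waves by a coefficient that oscillates at the difference frequency is the mechanism of \cite{Mes92,KZ18,Row25}.

The paper is organised in the following way. Section~\ref{sec:red} passes to the adjoint problem and fixes the class of flows. Section~\ref{sec:wall} constructs the source at the wall, and Section~\ref{sec:beam} the beams. In Section~\ref{sec:pert} they are combined to define the change of the flow. The two theorems are proved in Section~\ref{sec:back}.

\section{Reduction of the linearised equations}\label{sec:red}

By scaling we take $\nu=1$. Let $\bP$ be the orthogonal projection onto $H$ and $\cA=-\bP\Delta$ the no-slip Stokes operator. In the adjoint of \eqref{eq:lin} we reverse time and rename $-u(x,-t)$ as $u$, which is a homeomorphism of the space of periodic flows. The result is
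\begin{equation}\label{eq:adj}
v_t+\cA v+\bP B(u)v=0,\qquad B(u)v=u\cdot\nabla v-\textstyle\sum_l v_l\nabla u_l ,
\end{equation}
and its monodromy operator is $U^*$.

\begin{lemma}\label{lem:crit}
Suppose \eqref{eq:adj} has a solution on a half-line with $v(jT)\ne0$ for all large integers $j$ and $\|v(jT)\|^{1/j}\to0$. Then the closed span of the initial values of the Floquet solutions of \eqref{eq:lin} has infinite codimension.
\end{lemma}

\begin{proof}
A generalised eigenvector $e$ with non-zero eigenvalue can be written as $U^ne_n$, where $\|e_n\|$ grows at most exponentially. Hence $\ip{e}{v(jT)}=\ip{e_n}{v((j+n)T)}\to0$, and $e$ is orthogonal to every $v(jT)$. If these vectors spanned a finite-dimensional space, $U^*$ would have spectral radius zero on it. It would then be nilpotent there, and $v(jT)$ would vanish for large $j$.
\end{proof}

Until Theorem~\ref{thm:3d} the domain is $\Omega=\{R<r<1\}$ in polar coordinates $(r,\theta)$, and $y=1-r$. Write $u=\np\Psi$ with $\np=(-\partial_2,\partial_1)$. We prescribe the wave number of the solution to be
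\[
N(t)=t^{1/\delta},\qquad \delta=10^{-4},
\]
so that $t=N^\delta$ is a small power of $N$. Substituting $v=\exp(-\int_0^tN^2)\,V$ turns \eqref{eq:adj} into
\begin{equation}\label{eq:V}
\cL_\Psi V:=V_t+(\cA-N^2)V+\bP B(\np\Psi)V=0 .
\end{equation}
Call a function $\phi$ \emph{clamped} if $\phi$ and $\nabla\phi$ vanish on both walls. The curl of $\cL_\Psi\np\phi$ is
\[
L_\Psi\phi=\Delta(\partial_t-\Delta-N^2)\phi+Q(\Psi,\phi),\qquad
Q(\Psi,\phi)=\{\Psi,\Delta\phi\}+2\textstyle\sum_i\{\partial_i\Psi,\partial_i\phi\},
\]
where $\{\Psi,\phi\}=\np\Psi\cdot\nabla\phi$. On plane waves
\begin{equation}\label{eq:symbol}
Q(e^{i(\xi-\eta)\cdot x},e^{i\eta\cdot x})=(\xi\times\eta)\,(|\xi|^2-|\xi-\eta|^2)\,e^{i\xi\cdot x}.
\end{equation}

\subsection{Closed billiard trajectories}
Consider an anticlockwise billiard trajectory whose straight legs lie on lines at distance $\mu<R$ from the origin. It hits the two walls alternately. Between two hits of the outer wall it advances by the angle
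\[
\Theta(\mu)=2\arccos\mu-2\arccos(\mu/R),\qquad \Theta(0)=0,\quad \Theta'>0 .
\]
Fix three integers $q$ so large that $\Theta(\mu_q)=2\pi/q$ has a solution $\mu_q<R/20$. The corresponding trajectory through the point $(1,\theta)$ is a closed polygon with $2q$ legs. Denote its length by $l_q$ and the circulation of $\np\Psi$ along it by $\Gamma_q[\Psi](\theta,t)$. This function has period $2\pi/q$ in $\theta$. Let $\Psi_0$ be the stream function of the flow to be approximated.

\begin{lemma}\label{lem:gen}
After adding to $\Psi_0$ an arbitrarily $C^\infty$-small function in $C_c^\infty(\Omega)$, supported as near to the outer wall as we like, the three functions $\partial_\theta\Gamma_q[\Psi_0]$ have no common zero.
\end{lemma}

\begin{proof}
Fix $\theta$ and $q$. Take a point near the outer wall that lies on one leg of the $q$-polygon and on no other leg of the three polygons. Let $\phi$ be the squared distance to this leg times a non-negative bump function at the point. Rotation moves the leg transversally, so $\partial_\theta\Gamma_q[\phi](\theta)\ne0$, while the other two derivatives vanish. By compactness there is a finite-dimensional space $X$ of test functions such that $\phi\mapsto(\partial_\theta\Gamma_q[\phi](\theta))_q$ maps $X$ onto $\R^3$ for every $\theta$. The zeros of $(\theta,t,\phi)\mapsto(\partial_\theta\Gamma_q[\Psi_0+\phi](\theta,t))_q$ then form a manifold of dimension $\dim X-1$. Its projection to $X$ has measure zero.
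\end{proof}

From now on $\Psi_0$ has this property, and $u_0=\np\Psi_0$. By compactness there are $c_0>0$ and $0<\vartheta<1/\max q$ such that every $(\theta_0,t_0)$ has a value of $q$ and a sign $\varsigma$ with
\begin{equation}\label{eq:sign}
\varsigma\,\partial_\theta\Gamma_q[\Psi_0](\theta,t)\le-c_0
\end{equation}
whenever $|\theta-\theta_0|\le4\vartheta$ and $|t-t_0|\le4\vartheta$.

\subsection{The class of flows}
Put $N_j=N(jT)$ and $d_j=N_j^{-0.9}$, and let $j_0$ be large. For $j\ge j_0$ we are going to construct real smooth functions $b_j$ with
\begin{equation}\label{eq:apriori}
\operatorname{supp}b_j\subset\{d_j\le y\le2d_j,\ |t-jT|\le2T\},\qquad \|b_j\|_{L^2}\le N_j^{-15/\delta}.
\end{equation}
Sum the translates of $b_j$ by multiples of $T$. Truncate the Fourier series of the result in $(\theta,y,t)$, with $y$ taken modulo $1$, at frequency $N_j^{1+\delta}$. Then multiply by a fixed smooth function of $y/d_j$ that equals $1$ on $[1,2]$ and is supported in $[1/2,3]$. This defines a $T$-periodic function $\Psi_j$ with
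\begin{equation}\label{eq:Psij}
|\partial^\alpha\Psi_j|\lesssim N_j^{2+(1+\delta)|\alpha|}\|b_j\|_{L^2}.
\end{equation}
The same bound holds for the sum of the moduli of the angular harmonics of $\partial^\alpha\Psi_j$. We set
\[
\Psi=\Psi_0+\sum_{j\ge j_0}\Psi_j,\qquad \Psi^{M}=\Psi_0+\sum_{j\ge j_0,\ N_j\le M}\Psi_j .
\]
All these functions tend to $\Psi_0$ in $C^3$ as $j_0\to\infty$.

The exponent in $N^C$ is an absolute constant, which may change from line to line. Implicit constants may depend on $R$, $T$, $\Psi_0$, the number of derivatives and the rate of decay under discussion. They do not depend on time, on $j_0$, or on the $b_j$ satisfying \eqref{eq:apriori}. A function is \emph{negligible} if each of its derivatives is $O(N^{-n})$ for every $n$. We write $\|\cdot\|_j$ for the $L^2$ norm on $\Omega\times[jT,(j+1)T]$, and $\|f\|_j^*=\max_{|i-j|\le2}\|f\|_i$.

Several constructions below are iterations in which each step gains a fixed power of $N$. As in Borel's lemma we stop after $n(t)\le t/2$ steps, where $t$ is the time about which the construction is centred and $n(t)\to\infty$ so slowly that the growing constants are absorbed. The sum then obeys the estimates of its first term, and the remainder is negligible. After division by a scalar the data always lie in a bounded set. Thus $n(t)$ can be fixed in advance, and the result depends continuously on the data and on the flow.

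\section{A source at the wall}\label{sec:wall}

In this section we solve $\cL_{\Psi_0}z=f$ up to a source near the outer wall. Fix a large $j$ and write $N=N_j$, $d=d_j$. Regard $[(j-2)T,(j+2)T]$ as a circle. Choose a smooth function $\Lambda$ on it that equals $N(t)^2$ for $|t-jT|\le3T/2$ and has $\Lambda'=O(N^2/j)$. Let
\[
\cL=\partial_t+\cA-\Lambda+\bP B(u_0).
\]
Norms and integrals are taken over space and this circle. For a real field $\psi\in H^1(H)\cap L^2(D(\cA))$ put
\[
\omega=\curl\psi,\qquad G=(\cA-\Lambda)\psi,\qquad E=\|\cL^*\psi\|+N\|\psi\| .
\]
We have $B(u_0)^*\psi=-u_0\cdot\nabla\psi-\psi\cdot\nabla u_0$, and $u_0\cdot\nabla\psi-\psi\cdot\nabla u_0$ lies in $H$. Therefore
\begin{equation}\label{eq:G}
G=\cL^*\psi+\psi_t+u_0\cdot\nabla\psi+O(\|\psi\|)\quad\text{in }L^2 .
\end{equation}
Moreover $\|\psi_t\|^2+\|G\|^2=\|G-\psi_t\|^2+\int\Lambda'|\psi|^2$ and $\|\nabla\psi\|\le2N\|\psi\|+\|G\|/N$. Together these give
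\begin{equation}\label{eq:basic}
\|\psi_t\|+\|G\|+\|\nabla\psi\|\le C_1E
\end{equation}
with $C_1\ge1$ independent of $j$. Fix an even smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define the Fourier multipliers
\[
\Pi=\chi\big(D_t/(2C_1N)\big),\qquad \Xi=\chi\big((|D_\theta|-\sqrt\Lambda)_+/\sqrt N\big),
\]
where $\Xi$ acts on the polar components of vector fields.

\begin{lemma}\label{lem:obs}
For large $j$ we have $N\|\psi\|\lesssim\|\cL^*\psi\|+\|\Pi\,\Xi\,\omega\|_{r=1}$.
\end{lemma}

\begin{proof}
Write $G=-\Delta\psi-\Lambda\psi+\nabla p$. The pressure is harmonic, and up to sign its Neumann data are the tangential derivative of $\omega$. Expanding it in $r^{|m|}e^{im\theta}$ and $(R/r)^{|m|}e^{im\theta}$, $m\ne0$, shows that $\dist(\cdot,\partial\Omega)^{1/2}(|p|+|\nabla p|)$ has norm $O(\|\omega\|_{\partial\Omega})$. By Hardy's inequality
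\begin{equation}\label{eq:press}
\int(|p|+|\nabla p|)|\psi|\lesssim\|\omega\|_{\partial\Omega}\|\psi\|^{1/2}\|\nabla\psi\|^{1/2}.
\end{equation}
For $X=a(r)x$ let $\psi_X=X\cdot\nabla\psi+\frac12(\dv X)\psi$. Since $|\partial_n\psi|=|\omega|$ on the walls, Rellich's identity reads
\begin{equation}\label{eq:rellich}
\int\big(a|\nabla\psi|^2+ra'|\partial_r\psi|^2\big)-\frac12\int_{\partial\Omega}(X\cdot n)\,\omega^2=\ip{G-\nabla p}{\psi_X}+O(\|\psi\|^2).
\end{equation}
The field $\psi_X$ is tangent to the walls, and $\dv\psi_X=\sum\partial_iX_l\,\partial_l\psi_i+\frac12\psi\cdot\nabla\dv X$. So two integrations by parts bound $\ip{\nabla p}{\psi_X}$ by the left side of \eqref{eq:press}. The choice $a(R)=1$, $a(1)=-1$ now gives
\begin{equation}\label{eq:trace}
\|\omega\|_{\partial\Omega}^2\lesssim\|\nabla\psi\|\,(\|\nabla\psi\|+\|G\|)\lesssim E^2 .
\end{equation}
In particular \eqref{eq:press} is $o(E^2)$ as $j\to\infty$.

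Split $\psi$ into $\psi^1=\Pi\psi$ and $\psi^2=\psi-\psi^1$. The kernel of $\Pi$ has first moment $O(1/N)$, so $\|[\Pi,\cL^*]\psi\|=o(E)$. Since $\|\psi^2_t\|\ge2C_1N\|\psi^2\|$, applying \eqref{eq:basic} to $\psi^2$ gives
\begin{equation}\label{eq:psi2}
N\|\psi^2\|\le\|\cL^*\psi\|+o(E).
\end{equation}
For $\psi^1$ we take $a=e^{br}$ with a constant $b>0$. Let $G^1=(\cA-\Lambda)\psi^1$. Pairing $G^1$ with $a\psi^1$ gives $\int a|\nabla\psi^1|^2=\int a\Lambda|\psi^1|^2+o(E^2)$, and hence
\[
\int a|\psi^1_t|^2\le16C_1^2N^2\int a|\psi^1|^2\le17C_1^2\int a|\nabla\psi^1|^2+o(E^2).
\]
By \eqref{eq:G} and Young's inequality
\[
\ip{G^1}{\psi^1_X}\le\int ra'|\partial_r\psi^1|^2+\frac1{4b}\int a\,|\psi^1_t+u_0\cdot\nabla\psi^1|^2+O(\|\cL^*\psi\|E)+o(E^2).
\]
Fix $b$ large in terms of $C_1$ and $\sup|u_0|$. Both integrals are then absorbed by the left side of \eqref{eq:rellich}, where the inner wall contributes a non-negative term. We obtain
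\begin{equation}\label{eq:psi1}
N^2\|\psi^1\|^2\lesssim\|\Pi\omega\|_{r=1}^2+\|\cL^*\psi\|E+o(E^2).
\end{equation}

On the $m$-th angular harmonic $\cA\ge(|m|-1)^2$, so $\cA-\Lambda\gtrsim N^{3/2}$ on the range of $1-\Xi$. Thus $(1-\Xi)\psi^1$ has norm $O(N^{-3/2}E)$ and its gradient has norm $O(N^{-1/2}E)$. By \eqref{eq:trace} its wall vorticity is $o(E)$. As $[\Pi,\Xi]=O(N^{-1/2})$, we may replace $\Pi\omega$ by $\Pi\,\Xi\,\omega$ in \eqref{eq:psi1}. With \eqref{eq:psi2} the lemma follows.
\end{proof}

By duality the lemma provides a slip velocity on the outer wall, which we convert into a source.

\begin{proposition}\label{prop:wall}
Let $f\in L^2_{\rm loc}(\R;H)$ vanish for $t<j_0T$. There are real $z\in H^1_{\rm loc}(H)\cap L^2_{\rm loc}(D(\cA))$, $e$ and $h=\sum_{j\ge j_0}h_j$, all linear in $f$, such that
\[
\cL_{\Psi_0}z=f+\np h+e,\qquad \|\nabla z\|_j+N_j^{1/4}\|e\|_j\lesssim\|f\|_j^* .
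\]
Each $h_j$ is a sum of $O(N_j^2)$ terms
\begin{equation}\label{eq:terms}
g\,e^{i(m\theta+\tau t)}\chi_{j,m}(t)\,\big[\partial_y^2,\chi(y/d_j)\big]\frac{\sin\kappa y}{\kappa},\qquad \kappa^2=N(t)^2-m^2,
\end{equation}
in which only the number $g$ depends on $f$. Here $|g|\lesssim\|f\|_j^*$, $m\in\Z$, $|\tau|\lesssim N_j$ and $|\partial_t^l\chi_{j,m}|\lesssim N_j^{l/2}$. On the support of $\chi_{j,m}$ we have $|t-jT|\le3T/2$ and $|m|\le N(t)+2N_j^{1/2}$.
\end{proposition}

\begin{proof}
Let $f_j$ be the part of $f$ in a partition of unity subordinate to the intervals $|t-jT|<T$. By Lemma~\ref{lem:obs} and the Riesz representation theorem there are $\tilde z$ and $\tilde g$, linear in $f_j$ and of norm $O(\|f_j\|/N)$, such that
\[
\ip{f_j}{\psi}=\ip{\tilde z}{\cL^*\psi}+\ip{\Xi\,\Pi\tilde g}{\omega}_{r=1}\quad\text{for all }\psi .
\]
Write $\Xi\,\Pi\tilde g=\sum g_m(t)e^{im\theta}$ and $\kappa_m^2=\Lambda-m^2$, and define
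\[
\phi=\chi(y/d)\sum_mg_me^{im\theta}\frac{\sin\kappa_my}{\kappa_m},\qquad
\tilde h=-\sum_mg_me^{im\theta}\big[\partial_y^2,\chi(y/d)\big]\frac{\sin\kappa_my}{\kappa_m}.
\]
If $g_m\ne0$ and $\kappa_m$ is imaginary, then $|\kappa_m|d=o(1)$. So for $y\le2d$ the quotient and its first two $y$-derivatives are $O(d)$, $O(1)$ and $O(N)$. Now
\[
(\partial_t-\Delta-\Lambda)\phi=\tilde h+\big(\partial_t+r^{-1}\partial_y+(r^{-2}-1)D_\theta^2\big)\phi .
\]
A time derivative of $\phi$ costs a factor $O(N)$. Hence the gradient of the last term, and also $B(u_0)\np\phi$, have norm $O(N^3d^{5/2}\|\tilde g\|)=O(N^{-1/4}\|f_j\|)$. The tangential component of $\np\phi$ on the outer wall is $-\Xi\,\Pi\tilde g$. By Green's formula $z_j=\tilde z+\np\phi$ therefore satisfies
\[
\ip{z_j}{\cL^*\psi}=\ip{f_j+\np\tilde h+e_j}{\psi},\qquad\|e_j\|\lesssim N^{-1/4}\|f_j\|,\quad \|z_j\|\lesssim\|f_j\|/N .
\]
After adding a large constant, $\cL$ and $\cL^*$ are isomorphisms from $H^1(H)\cap L^2(D(\cA))$ to $L^2(H)$. Thus $z_j$ is a strong solution. Since $\|\tilde h\|\lesssim d^{-1/2}\|\tilde g\|$, the energy identity gives $\|\nabla z_j\|\lesssim\|f_j\|$.

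Finally multiply by a cut-off that equals $1$ for $|t-jT|\le T$ and vanishes for $|t-jT|\ge3T/2$, and sum over $j$. The derivative of the cut-off adds $O(\|f_j\|/N)$ to $e$. Expanding $\Pi\tilde g$ in a Fourier series gives \eqref{eq:terms}.
\end{proof}

\section{A billiard beam}\label{sec:beam}

In this section $t_0$ is a large time, $N=N(t_0)$ and $\ell=t_0^{1/4}$.

\begin{definition}\label{def:ray}
A \emph{ray} is a quadruple $(\theta_0,t_0,m,\tau)$, with $m\in\Z$ and $|\tau|\lesssim N$, for which there are $q$ and $\varsigma$ such that \eqref{eq:sign} holds for $t=t_0$, $|\theta-\theta_0|\le\vartheta$, and
\[
1/(2\ell)\le\varsigma\,(m/N-\mu_q)\le3/\ell .
\]
\end{definition}

Follow the billiard trajectory with $\mu=m/N$ through $(1,\theta_0)$. After each circuit of $2q$ legs it has precessed by an angle of sign $\varsigma$ and size comparable to $1/\ell$. We keep $\lfloor c_1\ell\rfloor$ circuits in each direction, with $c_1$ so small that all hits of the outer wall lie within $\vartheta$ of $\theta_0+2\pi\Z/q$. The \emph{forward chain} consists of the leg arriving at $(1,\theta_0)$ and all later legs. The \emph{backward chain} consists of the leg leaving this point and all earlier legs.

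Parametrise the trajectory by the signed radial distance $s$ travelled from $(1,\theta_0)$, so that $r(s)$ is a zigzag function. Let $u^\flat=\np\Psi^{t_0}$ be the slow part of the flow, which contains only the $\Psi_j$ with $N_j\le t_0$. It is bounded in $C^2$, and $|\partial^\alpha u^\flat|\lesssim t_0^{2|\alpha|}$. With time frozen at $t_0$ define
\[
w(s)=\exp\frac12\int_0^s\Big(u^\flat\cdot dx+\frac\tau N\,dl\Big),\qquad
\gamma=\Gamma_q[\Psi^{t_0}](\theta_0,t_0)+\frac{\tau l_q}{N},
\]
where $dl$ is arc length. Each circuit is within $O(1/\ell)$ of a closed polygon, and \eqref{eq:sign} holds for $\Psi^{t_0}$ with $c_0/2$. Summing over $n$ circuits, where $n$ has either sign, gives
\[
\log w\le n\gamma/2-c\,n^2/\ell+O(1),\qquad c>0 .
\]
We call the forward chain \emph{good} if $\gamma\le1/\ell$, and the backward chain good if $\gamma\ge-1/\ell$. On a good chain $w\lesssim1$, and $w$ is smaller than any power of $N$ at the far end.

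Let $\beta$ be $0.8$ or $0.99$, and $M=N^{\beta+\delta}$. For integers $m'$ with $|m'-m|\le t_0M$, the phase
\[
\Phi_{m'}=m'\theta+\tau t+\int_0^s\sqrt{N(t)^2-m'^2/r(s')^2}\;ds'
\]
satisfies $|\nabla\Phi_{m'}|=N(t)$ on each leg. A \emph{wave of order $\sigma$} is a sum over legs and over $m'$ of terms $A(r,\theta,t)e^{i\Phi_{m'}}$. A \emph{layer of order $\sigma$} is a sum over reflections and over $m'$ of terms $D(y,\theta,t)e^{i\Phi_{m'}}$, where the phase is evaluated on the wall and $y$ here denotes the distance to that wall. On each leg, respectively at each reflection, we require
\begin{align*}
\textstyle\sum_{m'}\sup|\partial_\theta^i\partial_r^n\partial_t^lA|&\lesssim w\,N^\sigma t_0^{3i}M^{n+l},\\
\textstyle\sum_{m'}\sup e^{cNy}|\partial_\theta^i\partial_y^n\partial_t^lD|&\lesssim w\,N^{\sigma+n}t_0^{3i}M^l\qquad\text{for all }c<\mu_q/2 .
\end{align*}
The supports must lie in $|t-t_0|\le3/t_0$ and within an angle $O(1/t_0)$ of the trajectory.

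\begin{lemma}\label{lem:solve}
On a good chain let $F$ be $N^3$ times a wave plus $N^4$ times a layer, both of order $\sigma$ and with $|m'-m|\le2M$. Then there is a clamped $Z$ for which $L_{\Psi^{N^\beta}}Z-F$ is negligible. Up to a negligible term, $Z$ is the sum of a wave and a layer of order $\sigma+\delta$.
\end{lemma}

\begin{proof}
We describe one step of an iteration. The step also accepts prescribed values $(Z,\partial_yZ)=(a_0,Na_1)e^{i\Phi_{m'}}$ at the reflections, with $a_0,a_1$ of order $\sigma$. At first we use only the slow flow and treat each $m'$ separately. At a wall of radius $r$ put $\lambda=m'/r$ and $\kappa^2=N(t)^2-\lambda^2$. Both $\lambda$ and $\kappa$ are comparable to $N$, and $\lambda>\mu_qN/2$.

\emph{Layers.} On a layer of order $\sigma$ the operator $L_{\Psi^{t_0}}$ acts as $-(\partial_y^2+\kappa^2)(\partial_y-\lambda)(\partial_y+\lambda)$, up to $N^4$ times a layer of order $\sigma-1+3\delta$. Invert the first two factors by integrating from $y=\infty$ and the third by integrating from $y=0$, and cut off at a fixed distance from the wall. This removes the layer in $F$ to leading order by a layer of order $\sigma$. It changes $a_0,a_1$ by terms of order $\sigma$.

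\emph{Waves.} With $\mathcal D=2\nabla\Phi\cdot\nabla+\Delta\Phi$ we have
\[
e^{-i\Phi}L_{\Psi^{t_0}}(Ae^{i\Phi})=\big(-N(t)^2+i\mathcal D+\Delta\big)\big(i\Phi_tA-i\mathcal DA+A_t-\Delta A\big)+e^{-i\Phi}Q(\Psi^{t_0},Ae^{i\Phi}).
\]
The leading part is $iN(t)^2\cT A$, where $\cT=\mathcal D-\Phi_t-u^\flat\cdot\nabla\Phi$. We set it equal to the amplitude of the wave in $F$ and integrate leg by leg towards the far end of the chain. At a reflection let $A_-$ and $A_+$ be the arriving and leaving amplitudes. We add a layer $De^{-\lambda y}$, cut off as before, and require
\[
A_-+A_++D=a_0,\qquad i\kappa(A_+-A_-)-\lambda D=Na_1 .
\]
At the near end the missing amplitude is taken to be zero, and at the far end nothing is imposed. Eliminating $D$ gives
\[
(i\kappa+\lambda)A_+=(i\kappa-\lambda)A_-+\lambda a_0+Na_1,
\]
so the reflection coefficient has modulus one.

The characteristics of $\cT$ are billiard trajectories at fixed time. Along them a solution of $\cT A=0$ is proportional to
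\[
|r\,\partial_r\Phi|^{-1/2}\exp\frac12\int\Big(u^\flat\cdot dx+\frac{\Phi_t}{N(t)}\,dl\Big).
\]
Their slopes differ from that of the central trajectory by $O(t_0^{-2})$. So during the whole iteration supports spread by only $O(\ell t_0^{-2})$. Also $\Phi_t=\tau+O(\ell N/t_0)$ and $\ell^2/t_0\to0$. It follows that transport from $s$ to $s'$ multiplies amplitudes by a factor comparable to $w(s')/w(s)$, uniformly in the number of reflections. Transport shifts $\theta$ rigidly, and derivatives of order $i$ of the logarithm of this factor are $O(\ell t_0^{2i})$. Summing over the $O(\ell)$ legs and reflections, $A$ and $D$ have order $\sigma+\delta$. Radial derivatives are read off from the transport equation, which also shows that $\nabla A$ has order $\sigma+4\delta$.

The terms other than $iN(t)^2\cT A$ therefore form $N^2M$ times a wave of order $\sigma+4\delta$. The term $\partial_yA_\pm$ that we omitted from the boundary condition gives a new $a_1$ of order $\sigma+4\delta-1$.

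\emph{The rest of the flow.} By \eqref{eq:apriori} and \eqref{eq:Psij}, the angular harmonics of $\Psi^{N^\beta}-\Psi^{t_0}$ have total size $O(N^{-14})$. Their indices satisfy $|n|\le M$, and each derivative costs a factor $M$. The function $n\theta+\Phi_{m'}-\Phi_{m'+n}$ does not depend on $\theta$, and its derivatives are $O(M)$. Its exponential can thus be put into the amplitude. Hence $Q(\Psi^{N^\beta}-\Psi^{t_0},\cdot)$ maps the terms just constructed to data of order less than $\sigma-1$, with $m'$ shifted by at most $M$.

Altogether the order of the data drops by at least $1-\beta-5\delta>0$. We iterate and sum as in Section~\ref{sec:red}. The remaining boundary values, including those at the far end, are negligible. We remove them by subtracting a negligible function.
\end{proof}

When $\gamma=0$ both chains are good. The difference of the two solutions then nearly solves the homogeneous equation.

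\begin{lemma}\label{lem:beam}
Given $\theta_0,t_0,m$ as in Definition~\ref{def:ray}, choose $\tau$ so that $\gamma=0$. There is a clamped function $W=W^0+W^1$, called a \emph{beam}, with the following properties.
\begin{enumerate}
\item $L_{\Psi^{N^{0.99}}}W$ is negligible.
\item $W^0$ depends only on $\Psi^{N^{0.8}}$. Up to a negligible term it is a wave plus a layer of order $\delta$, with $\beta=0.8$.
\item For $|\theta-\theta_0|,|t-t_0|\le2/t_0$ and $y\le N^{-1/2}$ only the two legs adjacent to $s=0$ contribute to this wave. The part on the arriving leg has order $0$ and modulus at least $1/2$ there.
\item $\|W^1\|_{C^4}\lesssim N^C\sup_{N_j>N^{0.8}}\|b_j\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the arriving leg solve $\cT A_0=0$ for $m'=m$. As the value on the outer wall take a bump function that equals $1$ for $|\theta-\theta_0|,|t-t_0|\le2/t_0$ and is supported where both are at most $3/t_0$. Let $a(r)$ be $0$ near $R$ and $1$ near $1$. Apply Lemma~\ref{lem:solve} with $\beta=0.8$ to $F=iN(t)^2\cT(aA_0)e^{i\Phi_m}$ on the forward and on the backward chain. This gives $Z_+$ and $Z_-$, and we put $W^0=Z_+-Z_-$.

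On the arriving leg the first steps give the amplitudes $aA_0$ and $(a-1)A_0$, and all later steps have negative order. Every other hit of the outer wall is at an angle $\gtrsim1/\ell$ from $\theta_0$. This proves (2) and (3). For $W^1$ apply Lemma~\ref{lem:solve} with $\beta=0.99$ to $-Q(\Psi^{N^{0.99}}-\Psi^{N^{0.8}},Z_\pm)$ on the respective chain, and take the difference.
\end{proof}

\section{An oscillating perturbation}\label{sec:pert}

We cover the outer wall with beams at all large times. Take a smooth partition of unity $\{\chi_K\}$ in $(\theta,t)$ for $t\ge(j_0-2)T$, with $O(t^2)$ members per unit time. The function $\chi_K$ is supported in the \emph{cell} $|\theta-\theta_K|,|t-t_K|\le1/t_K$, and each derivative costs a factor $t_K$. For each cell choose $q,\varsigma$ as in \eqref{eq:sign}. Place seven beams $W_a$ at its centre, with integers $m_a$ satisfying
\begin{equation}\label{eq:range}
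1/\ell\le\varsigma\,(m_a/N(t_K)-\mu_q)\le2/\ell,\qquad \ell=t_K^{1/4}.
\end{equation}
A beam inherits $\theta_a,t_a,q_a$ from its cell. In the coordinates $(\theta,y)$ at the outer wall, $W_a$ and its conjugate have at time $t$ the four \emph{frequencies}
\[
\big(\pm m_a,\pm\sqrt{N(t)^2-m_a^2}\,\big).
\]
The arriving leg of $W_a$ has the signs $(+,-)$, and we call this frequency $\eta_a(t)$. The next lemma is proved in Appendix~\ref{app:choice}.

\begin{lemma}\label{lem:choice}
For large $j_0$ the $m_a$ can be chosen with the following two properties.
\begin{enumerate}
\item Distinct beams with $|t_a-t_{a'}|\le1$ have $|m_a-m_{a'}|\ge N(t_a)\,t_a^{-10}$.
\item Let $|t-t_K|\le2/t_K$, $N=N(t)$, $|\xi|=N$ and $\ve=t_K^{-40}$. Then the cell $K$ has a beam $a$ for which $\zeta=\xi-\eta_a(t)$ satisfies
\begin{equation}\label{eq:nonres}
\big||\zeta|^2-N^2\big|\ge\ve N^2,\qquad |\zeta+\eta'|\ge\ve N,\qquad\big||\zeta+\eta'|^2-N'^2\big|\ge\ve N\max(N,N').
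\end{equation}
Here $N'=N(t+nT)$ for any $n\ne0$ with $t_K^{1/2}\le t_K+nT\le t_K^2$, and $\eta'$ is any frequency at time $t+nT$ of any beam $a'$ with $|t_{a'}-t_K-nT|\le T/2$.
\end{enumerate}
\end{lemma}

\subsection{Packets}
Let $|t_*-jT|\le2T$, $N=N(t_*)$ and $d=d_j$. A \emph{box} is a set $d\le y\le2d$, $|\theta-\theta_*|\le d$, $|t-t_*|\le d$. We also consider its translates by $nT$ for which $N'=N(t_*+nT)$ lies between $N^{0.98}$ and $N^{1.02}$, and we write $N_+=\max(N,N')$. A \emph{packet} with frequency $\xi$ and size $S$ on such a box is a function $Ae^{i(\xi_1\theta+\xi_2y)}$ with
\[
|\partial_{\theta,y}^\alpha\partial_t^lA|\lesssim S\,d^{-|\alpha|}N_+^l .
\]
On the box the layers of a beam are negligible, because $N'd\gtrsim N^{0.08}$. The spatial derivatives of the amplitudes in $W_a^0$ cost at most $N'^{0.81}\ll1/d$. The same number bounds the deviation of the gradients of its phases from the frequencies of the beam at the centre time. So, up to a negligible term, $2\re W_a^0$ is a sum of packets of size $N^C$ with these frequencies.

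\begin{lemma}\label{lem:packet}
Let $F$ be a packet of size $S$ and frequency $\xi=O(N_+)$, supported in its box.
\begin{enumerate}
\item If $|\xi|^2\big||\xi|^2-N'^2\big|\ge N^{3.98}$, there is a packet $Z$ such that $L_{\Psi^{N^{0.8}}}Z-F$ is negligible.
\item Let $n=0$, and let $P$ be a packet of size $1$, frequency $\eta$ and modulus at least $1/2$. Suppose $|\xi|=|\eta|=N$ and $|\xi\times\eta|\,\big||\xi-\eta|^2-N^2\big|\ge N^{3.98}$. Then there is a packet $b$ with frequency $\xi-\eta$ such that $Q(b,P)-F$ is negligible.
\end{enumerate}
Both $Z$ and $b$ have size $S$ and are supported in the support of $F$.
\end{lemma}

\begin{proof}
The coordinates $(\theta,y)$ are orthonormal up to $O(d)$. In case (1) the operator multiplies the amplitude by $-|\xi|^2(|\xi|^2-N'^2)$, up to a differential operator that increases sizes by a factor $O(N_+^3/d+N_+^4d)=O(N^{3.96})$. In case (2) it multiplies the amplitude by the symbol in \eqref{eq:symbol} and by the amplitude of $P$, up to a differential operator with the factor $O(N^{3.9})$. In both cases we divide by the leading factor and iterate.
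\end{proof}

\subsection{Cancelling the source}
Let $h$ come from Proposition~\ref{prop:wall}. A \emph{piece} is $\chi_K$ times the Laplacian of a term \eqref{eq:terms}. There are at most $N^C$ pieces per period. Conjugating where necessary, we may assume that $m\ge0$ and that $\Delta h$ is the real part of their sum. Call a piece \emph{resonant} if there is a beam $a$ with
\[
|t_K-t_a|\le10/t_K,\qquad\dist(\theta_K,\theta_a+2\pi\Z/q_a)\le2\vartheta,\qquad|m-m_a|\le N(t_K)/t_K .
\]

A resonant piece needs no change of the flow. By \eqref{eq:sign} and \eqref{eq:range} for the beam $a$, the quadruple $(\theta_K,t_K,m,\tau)$ is a ray. The piece is $g$ times a wave of order $C$, with $\beta=0.99$, on the two legs adjacent to $s=0$. These legs belong to both chains, and at least one chain is good. Lemma~\ref{lem:solve} gives a clamped $Z$ for which $L_{\Psi^{N^{0.99}}}Z$ cancels the piece up to a negligible term. When $|\gamma|\le1/\ell$ we interpolate linearly in $\gamma$ between the forward and the backward solution, so that $Z$ depends continuously on the flow.

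A piece of $\Delta h_j$ that is not resonant is split into boxes by a partition of unity in $(\theta,t)$ on the scale $d=d_j$. On a box $\kappa^2$ varies by $O(N^{1.1})$. If $\kappa(t_*)^2>d^{-2}$, we write the sine and cosine as exponentials and obtain two packets with frequencies $\xi=(m,\pm\kappa(t_*))$. Otherwise $|m-N|\lesssim N^{0.8}$, and we obtain one packet with $\xi=(N,0)$. In each case $|\xi|=N$ and the size is $N^C|g|$.

Let $F$ be one of these packets. Take the beam $a$ given by Lemma~\ref{lem:choice}(2) for $t=t_*$, and put $\eta=\eta_a(t_*)$ and $\zeta=\xi-\eta$. Since the piece is not resonant, every frequency $\eta'$ of a beam that meets the box satisfies $|\xi\pm\eta'|\gtrsim N/t_K$. In particular
\[
|\xi\times\eta|=\tfrac12|\xi-\eta|\,|\xi+\eta|\gtrsim N^2t_K^{-2}.
\]
Together with \eqref{eq:nonres} and Lemma~\ref{lem:beam}(3), this allows us to apply Lemma~\ref{lem:packet}(2) with $P$ the arriving leg of $W_a^0$. We obtain a packet $b$ for which $Q(b,P)+F$ is negligible. We define $b_j$ as the real part of the sum of all such $b$ coming from $h_j$.

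The packet $b$ and its translates by $nT$ also act on other packets of beams. If such a packet has frequency $\eta'$, the result has frequency $\zeta+\eta'$. We claim that, except for $P$ itself,
\begin{equation}\label{eq:ell}
|\zeta+\eta'|\ge\ve N,\qquad\big||\zeta+\eta'|^2-N'^2\big|\ge\ve N^2 .
\end{equation}
For $n\ne0$ this is contained in \eqref{eq:nonres}. For $n=0$ the vectors $\xi,\eta,\eta'$ lie on one circle, and
\[
\big||\zeta+\eta'|^2-N^2\big|=2\,|(\xi-\eta)\cdot(\xi+\eta')|=\frac{|\xi-\eta|\,|\xi+\eta'|\,|\eta-\eta'|}{N}\gtrsim N^2t_K^{-12}
\]
by Lemma~\ref{lem:choice}(1). Because $\mu_q<1/20$, the distance $|\eta-\eta'|$ is either less than $N/2$ or greater than $3N/2$. Hence $|\zeta+\eta'|\ge N/2$, which proves \eqref{eq:ell}.

Since $\ve^3$ is comparable to $N^{-0.012}$, Lemma~\ref{lem:packet}(1) cancels each of these products by a packet $Z'$. We do this for every beam $a'$ with
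\begin{equation}\label{eq:near}
N(t_{a'})^{0.99}<N_j\le N(t_{a'})^{1/0.99}.
\end{equation}
Collecting all terms gives the locally finite sum
\[
Y=2\re\sum W_a+\re\sum Z+\re\sum Z' ,
\]
which is smooth and clamped. Its error is
\[
\cE=\cL_\Psi\np Y+\np h .
\]

\begin{proposition}\label{prop:error}
There is an absolute constant $C_*$ such that the following holds if first $k$ and then $j_0$ are large enough. Suppose $\|f\|_j\le N_j^{-k}$ for all $j\ge j_0$. Then the construction is well defined, \eqref{eq:apriori} holds, and
\[
N_j^{-C_*}\lesssim\|\nabla Y\|_j\lesssim N_j^{C_*}.
\]
Each $b_j$, and $Y$ on bounded time intervals, depends continuously in $C^\infty$ on finitely many of the coefficients $g$. If $\|f\|_j\lesssim N_j^{-k'}$ with $k'\ge k$, then
\[
\|b_j\|_{L^2}\lesssim N_j^{C_*-k'},\qquad\|\cE\|_j\lesssim N_j^{C_*-1.01k'} .
\]
\end{proposition}

\begin{proof}
The function $b_j$ is built from $h_j$ and from the $W_a^0$ with $|t_a-jT|\le3T$. By Lemma~\ref{lem:beam}(2) these involve only $b_i$ with $i<j$. So the $b_j$ are defined recursively, and $\|b_j\|_{L^2}\lesssim N_j^C\|f\|_j^*$ gives \eqref{eq:apriori} by induction. The integers $m_a$, the set of resonant pieces and the beam selected for each packet do not depend on $f$. Continuity follows.

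Every derivative of $b_j$ costs only $O(N_j)$. Hence $\Psi_j$ differs from the sum of the translates of $b_j$ by a negligible function. The $\Psi_i$ with $N_i\le N(t_a)^{0.99}$ are built into $W_a$, and the action on $W_a^0$ of those in the range \eqref{eq:near} was treated above. So at a time $t$, with $N=N(t)$, the function $\curl\cE=L_\Psi Y+\Delta h$ consists of negligible terms and the following three groups.
\begin{enumerate}
\item The terms $Q(\Psi_i,W_a^0)$ with $N_i\gtrsim N^{1/0.99}$. Their sum is $O(N^{C-k'/0.99})$.
\item The terms $Q(\Psi_i,W_a^1)$ and $Q(\Psi_i,Z)$ with $N_i\gtrsim N^{0.99}$. As $W_a^1$ and $Z$ are $O(N^{C-0.8k'})$ in $C^3$, their sum is $O(N^{C-1.79k'})$.
\item The terms $Q(\Psi_i,Z')$ with $N_i\gtrsim N^{0.79}$. As $Z'$ is $O(N^{C-0.99k'})$ in $C^3$, their sum is $O(N^{C-1.78k'})$.
\end{enumerate}
The norm of a field in $H$ is controlled by its curl and its circulation around the circle $r=(1+R)/2$, and $\bP$ does not change circulations. Near this circle $\Psi=\Psi_0$ and $h=0$, and $Y$ consists of waves and negligible terms. The waves have $m'\gtrsim N$, so the circulation of $\cE$ is negligible by integration by parts in $\theta$. This proves the bound on $\cE$.

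The upper bound on $\nabla Y$ is clear. For the lower bound take a box inside a cell of the $j$-th period, and let $P$ be the arriving leg of one beam of that cell. Integrate $Y$ against $\overline P$ times a bump function on the box. The packet $P$ contributes at least $N^{-C}$. By Lemma~\ref{lem:choice}(1) the frequencies of all other packets of beams differ from that of $P$ by $\gtrsim Nt^{-10}$, which exceeds $1/d$ by a power of $N$. Their contribution is therefore negligible. The remaining terms of $Y$ are $O(N^{C-0.8k})$. Poincar\'e's inequality completes the proof.
\end{proof}

\section{Back to the Floquet solutions}\label{sec:back}

The error $\cE$ decays faster than the function $f$ it came from. This is what we need to turn the approximate solution into an exact one, and to show that the flow is smooth.

\begin{theorem}\label{thm:main}
Let $\Omega$ be the region between two concentric circles, let $\nu,T>0$, and let $u_0$ be a periodic flow in $\Omega$. Every $C^\infty$ neighbourhood of $u_0$ contains a periodic flow $u$ for which the initial values of the Floquet solutions of \eqref{eq:lin} span a closed subspace of infinite codimension. The difference $u-u_0$ vanishes to infinite order on $\partial\Omega$, and it can be supported in any given neighbourhood of the outer wall.
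\end{theorem}

\begin{proof}
Make the reductions of Section~\ref{sec:red}. Fix $k>200C_*$ large enough for Proposition~\ref{prop:error}. Let $\mathcal K$ be the set of real $f\in L^2_{\rm loc}([j_0T,\infty);H)$ with $\|f\|_j\le N_j^{-k}$ for all $j\ge j_0$. It is convex, and it is compact in the product of the weak topologies. For $f\in\mathcal K$, Propositions~\ref{prop:wall} and~\ref{prop:error} give $z,e,\Psi,Y$ and $\cE$. The field $V=\np Y+z$ satisfies
\[
\cL_\Psi V=f-\mathcal F(f),\qquad \mathcal F(f):=-\cE-e-\bP B\big(\np(\Psi-\Psi_0)\big)z ,
\]
for $t>j_0T$. Since $\Psi-\Psi_0$ is small in $C^2$, for large $j_0$ we have
\begin{equation}\label{eq:fix}
\|\mathcal F(f)\|_j\le\|\cE\|_j+\tfrac12\|f\|_j^* .
\end{equation}
Now $\|\cE\|_j\lesssim N_j^{-1.005k}$ and $N_j/N_{j-2}\to1$. So $\mathcal F$ maps $\mathcal K$ into itself when $j_0$ is large.

The maps from $f$ to $z$, $e$ and the coefficients $g$ are linear, bounded and local in time, and hence weakly continuous. It follows that $Y$, and $\Psi$ as an element of $C^3$, depend continuously on $f$. Thus $\mathcal F$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point $f$, and then $\cL_\Psi V=0$.

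Suppose that the fixed point satisfies $\|f\|_j\lesssim N_j^{-k'}$ for some $k'\ge k$. By \eqref{eq:fix},
\[
\|f\|_j\le O(N_j^{-1.005k'})+\tfrac12\|f\|_j^* .
\]
Iterate this inequality $\lfloor j/4\rfloor$ times. Since $N_j$ is a power of $jT$, we obtain $\|f\|_j\lesssim N_j^{-1.005k'}$. By induction $\|f\|_j$ and $\|b_j\|_{L^2}$ decay faster than every power of $N_j$, and \eqref{eq:Psij} shows that $\Psi$ is smooth. The bound $\|b_j\|_{L^2}\lesssim N_j^{C_*-k}$ is uniform in $j_0$. So $\Psi-\Psi_0$ is as small as we like in any given $C^n$ norm, once $k$ and then $j_0$ are large. It is supported in $y\le3d_{j_0}$. As a $C^\infty$ limit of functions supported away from the walls, it vanishes to infinite order on them.

Finally $N_j^{-C_*}\lesssim\|V\|_j\lesssim N_j^{C_*}$ for large $j$. Hence the solution $v=\exp(-\int_0^tN^2)V$ of \eqref{eq:adj} vanishes at no time, since otherwise it would vanish from then on. The energy inequality gives
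\[
\|v((j+1)T)\|\lesssim\|v\|_j\lesssim N_j^{C_*}\exp\Big(-\int_0^{jT}t^{2/\delta}\,dt\Big),
\]
and Lemma~\ref{lem:crit} applies.
\end{proof}

For three dimensions let $(\varrho,\varphi,x_3)$ be cylindrical coordinates. Place the annulus $\Omega$ in the meridian half-plane, with its closure in $\varrho>0$, and rotate it about the axis. This gives a smooth bounded \emph{toroidal shell} $\Omega_3\subset\R^3$.

\begin{theorem}\label{thm:3d}
Let $\nu,T>0$, and let $u_0$ be an axisymmetric periodic flow without swirl in $\Omega_3$, for example $u_0=0$. Every $C^\infty$ neighbourhood of $u_0$ contains a periodic flow $u$ of the same kind, with the same boundary values, for which the initial values of the Floquet solutions of the three-dimensional problem \eqref{eq:lin} span a closed subspace of infinite codimension.
\end{theorem}

\begin{proof}
Such flows have the form $u=\varrho^{-1}\np\Psi$ in the meridian plane. For a function $\phi(\varrho,x_3,t)$ the field $v=\varrho^{-1/2}\phi\,e_\varphi$ is divergence-free, and $B(u)v$ and $\Delta v$ are again of this form. A direct computation shows that \eqref{eq:adj} becomes
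\[
\phi_t-\Delta\phi+u\cdot\nabla\phi+\Big(\frac{3}{4\varrho^2}-\frac{3u_\varrho}{2\varrho}\Big)\phi=0\ \text{ in }\Omega,\qquad\phi|_{\partial\Omega}=0,
\]
where $\Delta$ is now the planar Laplacian. By Lemma~\ref{lem:crit} it suffices to repeat the construction with both $\cL_\Psi$ and $L_\Psi$ replaced by
\[
\partial_t-\Delta-N^2+\tfrac34\varrho^{-2}+Q(\Psi,\cdot),\qquad Q(\Psi,\phi)=\varrho^{1/2}\{\Psi,\varrho^{-3/2}\phi\}.
\]
Here $H=L^2(\Omega)$, $\cA$ is the Dirichlet Laplacian, and clamped means vanishing on the walls. The changes are as follows.

In Section~\ref{sec:red}, $\Gamma_q$ is the circulation of $\varrho^{-1}\np\Psi$. The positive factor $\varrho^{-1}$ does not affect the proof of Lemma~\ref{lem:gen}.

In Section~\ref{sec:wall} the potential goes into the $O(\|\psi\|)$ term of \eqref{eq:G}, there is no pressure, and $\omega$ is $\partial_r\psi$. In Proposition~\ref{prop:wall} we use $-\cos\kappa y$ in place of $\sin(\kappa y)/\kappa$, and the source is $h$ itself. The error of the lift is $O(N^2d^{3/2}\|\tilde g\|)=O(N^{-0.35}\|f_j\|)$. The bound on $\nabla z_j$ follows from $\|\tilde h\|\,\|z_j\|\lesssim d^{-1/2}N^{-1}\|f_j\|^2$.

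In Section~\ref{sec:beam} we take $u^\flat=\varrho^{-1}\np\Psi^{t_0}$. There are no layers, and $F$ is $N$ times a wave. The leading part of the operator is $-i\cT A$ with the same $\cT$, and the remainder is $M$ times a wave of order $\sigma+4\delta$. The reflection condition is $A_-+A_+=a_0$, whose coefficient again has modulus one.

In Section~\ref{sec:pert} the pieces are formed from $h$ in place of $\Delta h$. The leading factor in Lemma~\ref{lem:packet}(1) is $|\xi|^2-N'^2$. In Lemma~\ref{lem:packet}(2) it is $-\varrho^{-1}\xi\times\eta$ times the amplitude of $P$. By \eqref{eq:ell} and the bound on $\xi\times\eta$, both exceed $N^{1.99}$ in modulus wherever the lemma is used. The remainders are $O(N_+/d+N_+^2d)=O(N^{1.92})$. The error is $\cE=L_\Psi Y+h$, so no circulation has to be estimated.

The proof of Theorem~\ref{thm:main} now applies to $V=Y+z$.
\end{proof}

\section{Summary and Discussion}

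We have shown that the Floquet solutions of the linearised Navier--Stokes equations can be incomplete for a smooth periodic flow in a smooth bounded domain with no-slip walls, in two and in three dimensions. In an annulus no open condition on the flow, and in particular no bound on the Reynolds number, can guarantee completeness. Extending the planar solution by translation gives counterexamples between two coaxial cylinders with axially periodic disturbances.

The mechanism lives at high wave numbers. Isolated Floquet multipliers depend continuously on the flow, so the theorems do not call the usual spectral criterion for stability into question. What fails is the approximation of an arbitrary disturbance by normal modes.

Our flows are maintained by a smooth body force, and the construction does not produce analytic ones. It also relies on continuous families of closed billiard trajectories. We do not know whether incompleteness occurs in every bounded domain, or whether a smooth flow can have no Floquet solution at all.

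\appendix

\section{Choosing the Wave Numbers}\label{app:choice}

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
Choose the $m_a$ independently and uniformly among the integers satisfying \eqref{eq:range}. Their number is comparable to $N/\ell$. There are $O(t^4)$ pairs as in (1) per unit time, and each fails with probability $O(\ell t^{-10})$. The total probability of failure tends to zero as $j_0\to\infty$.

For (2) fix a cell $K$, a time $t$ and a vector $\xi$, and condition on the beams of all other cells. There are $O(t_K^6)$ frequencies $\eta'$ to consider. Write $N_+=\max(N,N')$, and let $\alpha$ be the polar angle of $\eta_a(t)$. The possible values of $\alpha$ have spacing comparable to $1/N$. We estimate the probability that the beam $a$ violates \eqref{eq:nonres} with $2\ve$ in place of $\ve$.

Each of the first two inequalities fails on at most two arcs of length $O(\ve)$. For the third we have
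\[
|\zeta+\eta'|^2-N'^2=\text{const}-2N|\xi+\eta'|\cos(\alpha-\alpha_0)
\]
for some $\alpha_0$. Since $n\ne0$,
\[
|\xi+\eta'|\ge|N-N'|\gtrsim N_+/t_K .
\]
So the third inequality fails on at most two arcs of length $O((\ve t_K)^{1/2})$. Summing over $\eta'$, the beam fails with probability $O(t_K^6\,\ell\,(\ve t_K)^{1/2})=O(t_K^{-13})$. By independence all seven beams of the cell fail with probability $O(t_K^{-91})$.

Divide the three left sides of \eqref{eq:nonres} by $N^2$, $N$ and $NN_+$. The quotients are uniformly Lipschitz in $t$ and in the angle of $\xi$. For the second we may assume $N'\le4N$, since the inequality is trivial for $N'\ge3N$. For the third we use $|\zeta+\eta'|^2-N'^2=|\zeta|^2+2\zeta\cdot\eta'$. It is therefore enough to have the inequalities with $2\ve$ on a net of $O(\ve^{-2})=O(t_K^{80})$ pairs $(t,\xi)$. A cell then fails with probability $O(t_K^{-11})$. There are $O(t^2)$ cells per unit time, so this total also tends to zero as $j_0\to\infty$.
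\end{proof}

\end{document}
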